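\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,bm,fullpage}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\fQ}{\mathfrak{Q}}
\newcommand{\fR}{\mathfrak{R}}
\newcommand{\dW}{\mathrm{d_W}}
\newcommand{\dK}{\mathrm{d_K}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\rk}{rk}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title{Sharp normal approximation and local limit theorems\\ for systems of linear equations in random sets}
\author{Claude}
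\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X_n$ count the solutions of an integer system $A\bm x=\bm b$ in the binomial random set $[n]_p$ whose pattern of repeated entries belongs to a prescribed family. With no hypothesis on the system or on the family, we give a necessary and sufficient condition for the standardization of $X_n$ to tend to a standard normal law. We also find the exact order of the Wasserstein distance to that law, except in a window of constant densities where the distance is $O(n^{-1/2})$. This settles a question of Ru\'e and W\"otzel: their sufficient conditions are necessary for solutions with distinct entries, but not in general. We then prove a local central limit theorem. For arithmetic progressions, Schur triples and Sidon quadruples it holds from the appearance threshold up to $p=1-n^{-\delta}$.
\end{abstract}

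\section{Introduction and main results}

The theorems of Roth~\cite{Roth} and Szemer\'edi~\cite{Sz}, and their extension to linear systems by Frankl, Graham and R\"odl~\cite{FGR}, guarantee solutions of linear equations in dense sets of integers. Conlon and Gowers~\cite{CG} and Schacht~\cite{Sch} transferred results of this kind to the random set $[n]_p$, which contains each element of $[n]=\{1,\dots,n\}$ independently with probability $p$.

A related problem is to describe the law of the number of solutions in $[n]_p$. Ru\'e, Spiegel and Zumalac\'arregui~\cite{RSZ} found the appearance threshold and a Poisson limit for strictly balanced systems. Barhoumi-Andr\'eani, Koch and Liu~\cite{BKL} proved central limit theorems for arithmetic progressions. Ru\'e and W\"otzel~\cite{RW} proved one for a wide class of systems, modelled on Ruci\'nski's theorem for subgraph counts~\cite{Ru}, and asked for a converse. We answer their question, and strengthen their theorem to a quantitative and to a local statement.

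\paragraph{Solutions of prescribed type and their distribution}
Fix $A\in\Z^{r\times m}$ and $\bm b\in\Z^r$, let $0<p=p(n)<1$, and put $q=1-p$ and $\N=\{1,2,\dots\}$. The \emph{type} of $\bm x\in\Z^m$ is the partition of $[m]$ in which $i$ and $j$ share a class exactly when $x_i=x_j$. We write $\fo$ for the partition into singletons and call solutions of type $\fo$ \emph{proper}. Let $A_\fp$ be the matrix obtained by adding up the columns of $A$ within each class of $\fp$. Solutions of type $\fp$ then correspond to proper solutions of $A_\fp\bm y=\bm b$.

For a family $\fP$ of partitions of $[m]$, let $X_n$ be the number of solutions of $A\bm x=\bm b$ with entries in $[n]_p$ and type in $\fP$. We write $\tilde X=(X-\E X)/\sqrt{\Var X}$, and $\cN$ denotes a standard normal variable.

The matrix $A$ is \emph{positive} if its kernel contains a vector with positive, pairwise distinct entries. It is \emph{abundant} if its rank is nonzero and is unchanged by deleting any two columns. For positive $A$ set
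\[
c(A)=\max_{\emptyset\ne Q\subseteq[m]}\frac{|Q|}{|Q|-\rk A+\rk A^{\overline Q}},
\]
where $A^{\overline Q}$ consists of the columns indexed by $\overline Q=[m]\setminus Q$. Finally, let $\fP(A)=\{\fp:\rk A_\fp=\rk A\}$.

\begin{thm}[Ru\'e and W\"otzel~\cite{RW}]\label{thm:RW}
Let $A$ be positive and abundant, let $A\bm x=\bm b$ have an integer solution, and let $\fo\in\fP\subseteq\fP(A)$. Suppose that $nq\to\infty$. Suppose also that, for every $\fp\in\fP$ that is the type of an integer solution, $A_\fp$ is positive and $np^{c(A_\fp)}\to\infty$. Then $\tilde X_n\xrightarrow{d}\cN$.
\end{thm}

Our first theorem needs none of these structural hypotheses. It is stated in terms of the following parameters.

\begin{defn}
A partition $\fp$ is \emph{feasible} if $A\bm x=\bm b$ has a solution of type $\fp$ in $\N^m$. For such $\fp$, with $s=|\fp|$, let $V_\fp$ be the linear span of the cone $\{\bm y\in\R_{\ge0}^s:A_\fp\bm y=\bm0\}$. Let $d_\fp=\dim V_\fp$, and let $d_\fp(Q)$ be the dimension of the projection of $V_\fp$ to the coordinates in $Q\subseteq[s]$. Put
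\[
\mu_\fp=n^{d_\fp}p^{s},\qquad \Phi_\fp=\min_{\emptyset\neq Q\subseteq[s]}n^{d_\fp(Q)}p^{|Q|},\qquad J_\fp=\frac{\mu_\fp}{\Phi_\fp},\qquad \Lambda_\fp=q\Phi_\fp,\qquad \sigma_\fp^2=\Lambda_\fp J_\fp^2 .
\]
\end{defn}

We will see that $\mu_\fp$ and $\sigma_\fp^2$ are the orders of the mean and variance of the number of solutions of type $\fp$. Informally, this number fluctuates through $\Lambda_\fp$ jumps of size $J_\fp$. Partitions that are not feasible contribute nothing and can be discarded. We denote the Wasserstein ($L^1$) and Kolmogorov distances by $\dW$ and $\dK$.

\begin{thm}\label{thm:main}
Let $A\in\Z^{r\times m}$ and $\bm b\in\Z^r$ be arbitrary, and let $\fP$ be any nonempty family of feasible partitions. Put
\[
\sigma=\max_{\fp\in\fP}\sigma_\fp,\qquad \Delta=\max_{\fp\in\fP}\ \frac{\sigma_\fp^2}{\sigma^2}\min\Big\{1,\frac{J_\fp}{\sigma}\Big\}.
\]
There are constants $c,C>0$ such that, for all large $n$ and all $0<p<1$,
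\begin{enumerate}
\item[(i)] $\dW(\tilde X_n,\cN)\le C\Delta$;
\item[(ii)] $\dW(\tilde X_n,\cN)$ and $\dK(\tilde X_n,\cN)$ are both at least $c\Delta$, unless $\frac13<p<1-c$ and $\Delta\le Cn^{-1/2}$.
\end{enumerate}
For every sequence $p=p(n)$, we have $\tilde X_n\xrightarrow{d}\cN$ if and only if
\begin{equation}\label{eq:crit}
\min\{\sigma_\fp^2/\sigma^2,\ 1/\Lambda_\fp\}\to0\qquad\text{for every }\fp\in\fP.
\end{equation}
\end{thm}

For positive matrices, abundant or not, the criterion takes the following form.

\begin{cor}\label{cor:pos}
Let $A$ be positive, let $A\bm x=\bm b$ have an integer solution, and let $\fo\in\fP\subseteq\fP(A)$. Let $Z_n$ count the proper solutions in $[n]_p$, and consider the condition
\begin{equation}\label{eq:cond}
nq\to\infty\quad\text{and}\quad np^{c(A)}\to\infty.
\end{equation}
\begin{enumerate}
\item[(i)] $\tilde Z_n\xrightarrow{d}\cN$ if and only if \eqref{eq:cond} holds. Moreover $\dK(\tilde Z_n,\cN)=O(\Lambda_\fo^{-1/2})$.
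\item[(ii)] $\tilde X_n\xrightarrow{d}\cN$ if and only if \eqref{eq:cond} holds and $\sigma_\fp=o(\sigma_\fo)$ for all feasible $\fp\in\fP\setminus\{\fo\}$.
\item[(iii)] Condition \eqref{eq:cond} alone implies $(X_n-\E X_n)/\sqrt{\Var Z_n}\xrightarrow{d}\cN$.
\end{enumerate}
\end{cor}

The necessity in (i) was predicted in~\cite[Section 4]{RW}. For general families, however, the conditions of Theorem~\ref{thm:RW} are not necessary. Take the equation $x_1+x_2+x_3=x_4+x_5$ and $\fP=\{\fo,\fp\}$, where $\fp$ merges only $3$ and $4$. The structural hypotheses of Theorem~\ref{thm:RW} hold, with $c(A)=5/4$ and $c(A_\fp)=3/2$. For $np\ge1$,
\[
\sigma_\fo^2=q\max\{n^4p^5,n^7p^9\},\qquad \sigma_\fp^2=q\max\{n^4p^5,n^5p^7\}.
\]
Hence $\tilde X_n\xrightarrow{d}\cN$ if and only if $nq\to\infty$ and $np^{4/3}\to\infty$. The exponent $4/3$ is neither of the two densities.

\paragraph{Point probabilities for proper solutions}
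Let $A$ be positive, and let $g$ be the number of coordinate permutations preserving the affine space $L=\{\bm x\in\R^m:A\bm x=\bm b\}$. These permutations act freely on proper solutions, so $Y_n=Z_n/g$ is an integer. We say that $A$ is in \emph{general position} if any $\rk A$ of its columns are linearly independent; compare~\cite{JR}. When only proper solutions are involved we omit the subscript $\fo$.

\begin{thm}\label{thm:local}
Let $A\neq0$ be positive, let $A\bm x=\bm b$ have an integer solution, and let $\varepsilon>0$. There is $\delta>0$ with the following property. Suppose that $np^{c(A)}\to\infty$, that $p\le1-n^{-\delta}$, and that either
\begin{enumerate}
\item[(a)] $\mu\le\Phi^{2-\varepsilon}$, or
\item[(b)] $A$ is in general position and $\mu\le\Phi^{4-\varepsilon}$.
\end{enumerate}
Then, with $\tau^2=\Var Y_n$,
\begin{equation}\label{eq:local}
\sup_{k\in\Z}\Big|\tau\,\Pr(Y_n=k)-\frac1{\sqrt{2\pi}}\,e^{-(k-\E Y_n)^2/(2\tau^2)}\Big|\to0 .
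\end{equation}
\end{thm}

In general position we have $\Phi=\min\{np,\mu\}$ for $np\geq 1$, and $\mu\le(np)^{m-\rk A}$. So \emph{condition (b) is automatic when $m-\rk A\le3$}. This covers $k$-term progressions for every $k\ge3$, the Schur equation and the Sidon equation. In (a) one cannot take $\varepsilon=0$, and some upper restriction on $p$ beyond $nq\to\infty$ is needed; see Section~\ref{sec:end}.

Local limit theorems for subgraph counts were proved by Gilmer and Kopparty~\cite{GK}, Berkowitz~\cite{Be} and Sah and Sawhney~\cite{SS}, and for cliques in sparse random graphs by Cohen Antonir, Hoshen and Zhukovskii~\cite{CHZ}. For progressions in a random subset of $\Z/n\Z$ with constant $p$, Berkowitz, Sah and Sawhney~\cite{BSS} showed that \eqref{eq:local} is \emph{false}, and the true local law was found in~\cite{SS}. The interval behaves differently because its elements cannot all lie in about the same number of solutions (Lemma~\ref{lem:deg}).

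Several of our tools come from the graph setting. The upper bound in Theorem~\ref{thm:main} follows Barbour, Karo\'nski and Ruci\'nski~\cite{BKR}, and the lower bound uses an expansion of the kind developed in~\cite{Ba,RR}. Kolmogorov bounds for subgraph counts are due to R\"ollin~\cite{Ro}, Privault and Serafin~\cite{PS} and Eichelsbacher and Redno\ss~\cite{ER}. Lemma~\ref{lem:low} adapts the Stein--Tikhomirov argument of~\cite{Ro,ER}. Decoupling, and the Taylor expansion of a nonlinear remainder, are taken from~\cite{Be,SS}.

\paragraph{Plan of the paper}
Section~\ref{sec:alg} contains the counting estimates. Theorem~\ref{thm:main} and Corollary~\ref{cor:pos} are proved in Section~\ref{sec:main}, and Theorem~\ref{thm:local} in Section~\ref{sec:local}. Section~\ref{sec:end} discusses sharpness and what remains open.

\section{Counting solutions and their overlaps}\label{sec:alg}

Throughout, $n$ is large. The constants in $O(\cdot)$, $\lesssim$ and $\asymp$ do not depend on $n$ or $p$, and $c$ denotes a positive constant that may change from line to line. We often use that an affine space of dimension $j$ has at most $n^j$ points with all entries in $[n]$.

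\begin{lemma}\label{lem:count}
Let $\fp$ be feasible and $s=|\fp|$. The system $A_\fp\bm y=\bm b$ has $\Theta(n^{d_\fp})$ proper solutions in $[n]^s$. For $Q\subseteq[s]$, their projections to $Q$ take $O(n^{d_\fp(Q)})$ values, and each value is taken $O(n^{d_\fp-d_\fp(Q)})$ times.
\end{lemma}

\begin{proof}
The polyhedron $\{\bm y\ge\bm0:A_\fp\bm y=\bm b\}$ is the sum of a polytope and the rational cone spanning $V_\fp$. It therefore lies within bounded distance of $V_\fp$. The image of $\Z^s$ in $\R^s/V_\fp$ is discrete, so the integer points of the polyhedron lie in finitely many translates of $V_\fp$. This gives all the upper bounds.

For the lower bound, take a proper solution $\bm y_0\in\N^s$ and a basis $(\bm u_i)$ of $V_\fp$ made of nonnegative integer vectors. The points $\bm y_0+\sum a_i\bm u_i$ with integers $0\le a_i\le cn$ are solutions in $[n]^s$. Equality of two given entries is an affine condition on $(a_i)$ that fails at the origin, so it excludes only an $O(1/n)$ fraction of these points.
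\end{proof}

Suppose that $A$ is positive and that $A\bm x=\bm b$ has an integer solution. Adding a large multiple of a positive integer kernel vector with distinct entries shows that $\fo$ is feasible. Also $V_\fo=\ker A$, and $d_\fo(Q)=|Q|-\rk A+\rk A^{\overline Q}\ge1$ for $Q\ne\emptyset$. Hence $\Phi_\fo\to\infty$ if and only if $np^{c(A)}\to\infty$, and $\Phi_\fo\asymp n$ for $p\ge1/2$. In particular,
\begin{equation}\label{eq:equiv}
\text{condition \eqref{eq:cond} is equivalent to }\Lambda_\fo\to\infty.
\end{equation}

\subsection{Connected tuples}

Let $\xi_u$ be the indicator of $u\in[n]_p$. For a function $F$ of these variables, $\partial_uF$ is its value at $\xi_u=1$ minus its value at $\xi_u=0$.

Fix $\fQ\subseteq\fP$. The letters $\alpha,\beta$ range over the solutions in $[n]^m$ with type in $\fQ$, and $\{\alpha\}$ is the set of entries of $\alpha$. Put
\[
I_\alpha=\prod_{u\in\{\alpha\}}\xi_u,\qquad \zeta_\alpha=I_\alpha-\E I_\alpha,\qquad W=W_\fQ=\sum_\alpha\zeta_\alpha .
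\]
We write $W_\fp$ when $\fQ=\{\fp\}$. Since $\E|\zeta_\alpha|\le2mq\,\E I_\alpha$, we have
\begin{equation}\label{eq:L1}
\E|W_\fp|\lesssim q\mu_\fp=\sigma_\fp^2/J_\fp .
\end{equation}

A tuple $\chi=(\alpha_1,\dots,\alpha_k)$, with repetitions allowed, is \emph{connected} if the intersection graph of the sets $\{\alpha_i\}$ is connected. We write $\{\chi\}=\bigcup_i\{\alpha_i\}$, and $Z_\chi$ for the sum of the $\zeta_\beta$ with $\{\beta\}\cap\{\chi\}\neq\emptyset$. A \emph{monomial on $\chi$} is obtained by splitting the product $\zeta_{\alpha_1}\cdots\zeta_{\alpha_k}$ into blocks and replacing all blocks, except at most one, by their expectations.

Let $\Gamma_S=\prod_{u\in S}(\xi_u+p)$. Then $|\zeta_\alpha|\le\Gamma_{\{\alpha\}}$, and for sets of bounded size $\Gamma_S\Gamma_{S'}\lesssim\Gamma_{S\cup S'}$ and $\E\Gamma_S\lesssim p^{|S|}\le\Gamma_S$. So every monomial $F$ on $\chi$ satisfies
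\begin{equation}\label{eq:mono}
|F|\lesssim\Gamma_{\{\chi\}},\qquad \E|F|\lesssim qp^{|\{\chi\}|}.
\end{equation}
For $p>1/2$, the second bound comes from $\E|F|\le\E|\zeta_{\alpha_1}|\lesssim q$. Define
\[
M_k=\sum_{\chi\text{ a connected $k$-tuple}}qp^{|\{\chi\}|}.
\]

\begin{lemma}\label{lem:M}
For fixed $k$ we have $M_k\lesssim\max_{\fp\in\fQ}\Lambda_\fp J_\fp^k$. Also $0\le\Cov(W_\fp,W_\fq)\lesssim\Lambda_\fp J_\fp J_\fq$ for all $\fp,\fq\in\fP$.
\end{lemma}

\begin{proof}
Let $S$ have bounded size. By Lemma~\ref{lem:count}, the sum of $p^{|\{\alpha\}\setminus S|}$ over the solutions $\alpha$ of type $\fp$ that meet $S$ is
\[
\lesssim\sum_{Q\ne\emptyset}n^{d_\fp-d_\fp(Q)}p^{|\fp|-|Q|}\lesssim J_\fp.
\]
Together with \eqref{eq:mono} and $\E\zeta_\alpha\zeta_\beta\ge0$, this proves the second assertion.

A connected tuple can be reordered so that each solution after the first meets an earlier one, and so that the type of the first has the least value of $\Lambda$. The tuples with types $\fp_1,\dots,\fp_k$ in such an order contribute
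\[
\lesssim q\mu_{\fp_1}J_{\fp_2}\cdots J_{\fp_k}=\Lambda_{\fp_1}\prod_iJ_{\fp_i}\le\prod_i(\Lambda_{\fp_i}J_{\fp_i}^k)^{1/k}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:mom}
We have $\E W^2\asymp\max_{\fp\in\fQ}\sigma_\fp^2$. There is $q_0>0$ such that $|\E W^3|\asymp\max_{\fp\in\fQ}\Lambda_\fp J_\fp^3$ whenever $p\le1/3$ or $q\le q_0$.
\end{lemma}

\begin{proof}
Disconnected pairs and triples contribute nothing to these moments, so the upper bounds follow from Lemma~\ref{lem:M}. For the lower bounds, expand
\[
W=\sum_{S\ne\emptyset}c_S\prod_{u\in S}(\xi_u-p),\qquad c_S=\sum_{\alpha:\,\{\alpha\}\supseteq S}p^{|\{\alpha\}|-|S|}\ge0.
\]
Fix $\fp\in\fQ$ and a set $Q$ with $n^{d_\fp(Q)}p^{|Q|}\asymp\Phi_\fp$. If $p>1/3$, we can and do take $|Q|=1$. By Lemma~\ref{lem:count} there are $O(n^{d_\fp(Q)})$ sets $S$ of size $|Q|$ whose coefficients add up to $\gtrsim\mu_\fp p^{-|Q|}$. By convexity,
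\begin{equation}\label{eq:conv}
\sum_{|S|=|Q|}c_S^k\,p^{|S|}\gtrsim\Phi_\fp J_\fp^k\qquad(k=2,3).
\end{equation}
As $\E W^2=\sum_Sc_S^2(pq)^{|S|}$, the first claim follows.

If $p\le1/3$, the first three moments of $\xi_u-p$ are nonnegative. Keeping only diagonal terms gives $\E W^3\ge\sum_Sc_S^3(pq(q-p))^{|S|}$, and \eqref{eq:conv} applies.

For small $q$, expanding in the indicators $1-I_{\alpha_i}$ gives
\[
\E\zeta_{\alpha_1}\zeta_{\alpha_2}\zeta_{\alpha_3}=-q\,|\{\alpha_1\}\cap\{\alpha_2\}\cap\{\alpha_3\}|+O(q^2).
\]
There are $O(M_3/q)$ connected triples, so $-\E W^3\ge q\sum_uc_{\{u\}}^3-O(qM_3)$. By \eqref{eq:conv} and Lemma~\ref{lem:M}, the first term has the required order and dominates once $q_0$ is small enough.
\end{proof}

\section{The distance to the normal law}\label{sec:main}

We first deduce the corollary from Theorem~\ref{thm:main}. Its Kolmogorov bound is proved in Lemma~\ref{lem:low}.

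\begin{proof}[Proof of Corollary~\ref{cor:pos}]
The equivalence in (i) and the sufficiency in (ii) follow from \eqref{eq:crit} and \eqref{eq:equiv}. Let $\fp\in\fP\setminus\{\fo\}$ be feasible. Then $d_\fp\le|\fp|-\rk A$, so $\mu_\fp\le\mu_\fo/(np)$ when $np\ge1$. Every type has $\Lambda\le np$, and therefore
\begin{equation}\label{eq:small}
\sigma_\fp^2\Lambda_\fp=(q\mu_\fp)^2\le\frac{\sigma_\fo^2\Lambda_\fo}{(np)^2}\le\frac{\sigma_\fo^2}{np}.
\end{equation}
By \eqref{eq:L1}, condition \eqref{eq:cond} thus gives $\E|W_\fp|=o(\sigma_\fo)$, which proves (iii).

Now assume \eqref{eq:crit}. Applied to a type attaining $\sigma$, it gives $np\to\infty$. For $\fp\ne\fo$, inequality \eqref{eq:small} shows that the minimum in \eqref{eq:crit} equals $\sigma_\fp^2/\sigma^2$, so $\sigma_\fp=o(\sigma)$. Hence $\sigma=\sigma_\fo$ for large $n$, and $\Lambda_\fo\to\infty$.
\end{proof}

\subsection{The proof of Theorem~\ref{thm:main}}

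\begin{lemma}\label{lem:exp}
For $W=W_\fQ$ and $f\colon\R\to\mathbb C$,
\begin{align*}
\E Wf(W)&=\E W^2\,\E f'(W)+O(M_3\|f''\|_\infty),\\
\E Wf(W)&=\E W^2\,\E f'(W)+\tfrac12\E W^3\,\E f''(W)+O(M_4\|f'''\|_\infty),
\end{align*}
provided that $f'$, respectively $f''$, is Lipschitz.
\end{lemma}

\begin{proof}
Let $k\in\{2,3\}$, and let $F$ be a monomial on a connected $\ell$-tuple $\chi$, where $\ell\le k$. Since $F$ is independent of $W-Z_\chi$, we have $\E[(F-\E F)f^{(\ell-1)}(W-Z_\chi)]=0$. Taylor expansion at $W$ gives
\begin{align*}
\E[Ff^{(\ell-1)}(W)]={}&\E F\,\E f^{(\ell-1)}(W)-\sum_{j=1}^{k-\ell}\frac{(-1)^j}{j!}\E\big[(F-\E F)Z_\chi^jf^{(\ell+j-1)}(W)\big]\\
&+O\big(\|f^{(k)}\|_\infty\,\E|(F-\E F)Z_\chi^{k+1-\ell}|\big).
\end{align*}
Here $(F-\E F)Z_\chi^j$ is a signed sum of monomials on connected $(\ell+j)$-tuples extending $\chi$. So the identity can be iterated, starting from $F=\zeta_\alpha$. Each connected $(k+1)$-tuple occurs $O(1)$ times in the error terms. By \eqref{eq:mono},
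\[
\E Wf(W)=\sum_{j<k}a_j\E f^{(j)}(W)+O(M_{k+1}\|f^{(k)}\|_\infty),
\]
with $a_j$ independent of $f$. Taking $f(x)=x^j$ for $j<k$ identifies the coefficients.
\end{proof}

In this subsection $\tau^2=\Var X_n$, so $\tau\asymp\sigma$. Both bounds use a splitting $\fP=\fQ\sqcup\fR$ with $J_\fq\le J_\fp$ for all $\fq\in\fQ$ and $\fp\in\fR$. Put $U=W_\fQ/\tau$ and $s=1-\E U^2$. Then $s\tau^2=\Var W_\fR+2\Cov(W_\fQ,W_\fR)$. Lemmas~\ref{lem:M} and~\ref{lem:mom} and \eqref{eq:L1} give
\begin{equation}\label{eq:split}
s\asymp\max_{\fp\in\fR}\frac{\sigma_\fp^2}{\sigma^2},\qquad \E|\tilde X_n-U|\lesssim s\max_{\fp\in\fR}\frac\sigma{J_\fp},
\end{equation}
where empty maxima are zero. Also put $a=\max_{\fq\in\fQ}\Lambda_\fq J_\fq^3/\sigma^3$.

\subsubsection{The upper bound}
Since $\dW(\tilde X_n,\cN)\le2$, we may assume that $\Delta$ is smaller than a suitable constant. Take $\fQ=\{\fq:J_\fq\le\sigma\}$. Then $a+s\lesssim\Delta$, and in particular $s\le1/2$. By \eqref{eq:split}, $\E|\tilde X_n-\tilde W_\fQ|\lesssim s$. Stein's inequality (see~\cite{Ross}) states that
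\[
\dW(\tilde W_\fQ,\cN)\le\sup_{\|f''\|_\infty\le2}\big|\E f'(\tilde W_\fQ)-\E\tilde W_\fQ f(\tilde W_\fQ)\big|.
\]
The right-hand side is $O(a)$ by Lemmas~\ref{lem:exp} and~\ref{lem:M}. This proves (i).

\subsubsection{The lower bound, Case 1: $p\le1/3$ or $q\le q_0$}
Suppose that one of the two distances is $o(\Delta)$ along a sequence of such pairs $(n,p)$ with $n\to\infty$. Pass to a subsequence on which every $J_\fp/\sigma$ converges in $[0,\infty]$, and let $\fQ$ consist of the types with a finite limit. With constants depending on the subsequence, and $\kappa=\E U^3$, we have
\[
\Delta\asymp a+s,\qquad M_4/\sigma^4\lesssim a\lesssim1,\qquad|\kappa|\asymp a,\qquad\E|\tilde X_n-U|=o(\Delta).
\]

Let $\psi(t)=\E e^{itU}$. For $0\le t\le1$ we have $|\psi(t)|\ge1/2$, and Lemma~\ref{lem:exp} yields
\[
\psi'(t)=\big(-(1-s)t-i\kappa t^2/2+O(at^3)\big)\psi(t).
\]
Thus $\psi(t)=\exp(-t^2/2+st^2/2-i\kappa t^3/6+O(at^4))$. Since $|\kappa|\asymp a$, it follows that
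\[
\psi(t)-e^{-t^2/2}=\big(st^2/2-i\kappa t^3/6\big)(1+O(t)).
\]
The two main terms cannot cancel, as one is real and the other imaginary.

Fix a small constant $t_0>0$ and a smooth probability density $w$ supported on $[t_0/2,t_0]$, and let $G(x)=\int w(t)e^{itx}\,dt$. Then $|\E G(U)-\E G(\cN)|\gtrsim a+s$. Since $G$ is Lipschitz, $|\E G(\tilde X_n)-\E G(\cN)|\gtrsim\Delta$. But this difference is at most $\|G'\|_\infty\dW(\tilde X_n,\cN)$ and at most $\|G'\|_1\dK(\tilde X_n,\cN)$, and both norms are finite. This is a contradiction.

\subsubsection{The lower bound, Case 2: $1/3<p<1-q_0$}
Here there are two kinds of types. If $d_\fp(\{i\})=1$ for all $i$, then $\Lambda_\fp\asymp n$ and $\sigma_\fp^2\asymp n^{2d_\fp-1}$. Otherwise $\Lambda_\fp\asymp1$ and $\sigma_\fp^2\asymp n^{2d_\fp}$.

If the largest of these exponents is odd, then $\Delta\asymp n^{-1/2}$ and nothing is claimed. Suppose that it is even. Types of the first kind then contribute $O(n^{-1/2})$ to $\tilde X_n$ in $L^2$. Types of the second kind satisfy $|W_\fp|\lesssim n^{d_\fp}\lesssim\sigma$ deterministically. So $\tilde X_n$ is within $o(1)$ in $L^2$ of a uniformly bounded variable, and both distances are bounded away from zero. As $\Delta\le1$, this proves (ii).

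\medskip
By (i) and (ii), $\tilde X_n\xrightarrow{d}\cN$ if and only if $\Delta\to0$. This is equivalent to \eqref{eq:crit}, because $J_\fp/\sigma=(\sigma_\fp/\sigma)\Lambda_\fp^{-1/2}$. The proof of Theorem~\ref{thm:main} is complete.\qed

\subsection{The characteristic function near the origin}

\begin{lemma}\label{lem:low}
Let $W=W_\fp$ for one feasible type, with parameters $\Lambda,J$. Put $\tau^2=\E W^2$ and $\varphi(t)=\E e^{itW}$. For $|t|\le c/J$,
\[
|\varphi(t)-e^{-\tau^2t^2/2}|\lesssim\Lambda^{-1/2}\big(|\tau t|^3e^{-\tau^2t^2/4}+J|t|\big).
\]
Consequently $\dK(\tilde W,\cN)\lesssim\Lambda^{-1/2}$.
\end{lemma}

\begin{proof}
We may assume $t\geq0$. Put $e_1(z)=1-e^{-itz}$ and $e_2(z)=e_1(z)-itz$. For a connected pair put $F_{\alpha\beta}=\zeta_\alpha\zeta_\beta-\E\zeta_\alpha\zeta_\beta$.

If $F$ is centred and depends only on the variables in $\{\chi\}$, then $\E[Fe^{itW}]=\E[Fe_1(Z_\chi)e^{itW}]$ by independence. Applying this first to $\zeta_\alpha$ and then to $F_{\alpha\beta}$ gives $\E We^{itW}=it\tau^2\varphi(t)+\E He^{itW}$, where
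\[
H=\sum_\alpha\zeta_\alpha e_2(Z_\alpha)+it\sum_{(\alpha,\beta)\text{ connected}}F_{\alpha\beta}\,e_1(Z_{(\alpha,\beta)}).
\]
Both $e_1$ and $e_2$ vanish at $0$, and
\[
|e_1(z)-e_1(z')|\le t|z-z'|,\qquad|e_2(z)-e_2(z')|\le t^2|z-z'|(|z|+|z'|).
\]
Also $\partial_u\zeta_\alpha=0$ unless $u\in\{\alpha\}$. By \eqref{eq:mono} and the product rule, we obtain
\[
\E|H|\lesssim t^2M_3,\qquad|\partial_uH|\lesssim t^2\sum_{\chi}\Gamma_{\{\chi\}\setminus\{u\}},
\]
where $\chi$ runs over the connected triples with $u\in\{\chi\}$. Two such triples form a connected $6$-tuple. The Efron--Stein inequality therefore gives
\[
\E|H-\E H|^2\le pq\sum_u\E|\partial_uH|^2\lesssim t^4M_6.
\]

It follows that $\varphi'(t)=-(\tau^2t+a(t))\varphi(t)+b(t)$, with $|a(t)|\lesssim t^2\Lambda J^3$ and $|b(t)|\lesssim t^2\Lambda^{1/2}J^3$. Since $\tau^2\asymp\Lambda J^2$, we have $|a(t)|\le\tau^2t/2$ for $t\le c/J$. Solving this linear equation yields
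\[
|\varphi(t)-e^{-\tau^2t^2/2}|\lesssim\Lambda J^3t^3e^{-\tau^2t^2/4}+\Lambda^{1/2}J^3\int_0^tx^2e^{-\tau^2(t^2-x^2)/4}\,dx.
\]
The integral is at most $2t/\tau^2$, which proves the first claim. The second follows by taking $T=c/J$ in Esseen's smoothing inequality
\[
\dK(\tilde W,\cN)\lesssim\frac1{\tau T}+\int_0^T|\varphi(t)-e^{-\tau^2t^2/2}|\,\frac{dt}t.\qedhere
\]
\end{proof}

\section{The local distribution of proper solutions}\label{sec:local}

Assume the hypotheses of Theorem~\ref{thm:local}. Write $Y=Y_n$, $\tau^2=\Var Y$, $V=\ker A$ and $d=\dim V$, so that $1\le d<m$. We may assume $\varepsilon\le1/2$, and we set
\[
\gamma=\frac{\varepsilon}{30m},\qquad\delta=\frac\gamma{2m}.
\]
Then $\Phi\to\infty$ and $\Phi\le n$. Since $\Phi\asymp n$ for $p\ge1/2$, we also have $q^m\ge\Phi^{-\gamma}$. A quantity is \emph{negligible} if it is $O(\Phi^{-C})$ for every fixed $C$, uniformly in the frequency $t$.

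\begin{lemma}\label{lem:high}
$\E e^{itY}$ is negligible for $\Phi^\gamma\mu^{-1/2}\le|t|\le\pi$.
\end{lemma}

\begin{lemma}\label{lem:mid}
If (b) holds and $\mu>\Phi^{3/2}$, then $\E e^{itY}$ is negligible for $\Phi^{-\gamma}/J\le|t|\le\Phi^\gamma\mu^{-1/2}$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Put $T=\Phi^{-\gamma}/J=\Phi^{1-\gamma}/\mu$. By Fourier inversion, the supremum in \eqref{eq:local} is at most
\[
\tau\int_{|t|\le T}\big|\E e^{it(Y-\E Y)}-e^{-\tau^2t^2/2}\big|\,dt+\tau\int_{T\le|t|\le\pi}|\E e^{itY}|\,dt+\tau\int_{|t|\ge T}e^{-\tau^2t^2/2}\,dt.
\]
The first term is $O(\Lambda^{-1/2}+\Phi^{-2\gamma})$, by Lemma~\ref{lem:low} applied at $t/g$. The third is $o(1)$, since $\tau T\asymp\Lambda^{1/2}\Phi^{-\gamma}\to\infty$.

If $\mu\le\Phi^{2-\varepsilon}$, then $T\ge\Phi^\gamma\mu^{-1/2}$, and Lemma~\ref{lem:high} covers the whole range of the second integral. Otherwise (b) holds and $\mu>\Phi^{3/2}$, and the two lemmas cover it together. As $\tau\lesssim\mu\le\Phi^4$, the second term is negligible.
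\end{proof}

\subsection{High frequencies}

Under either hypothesis of the theorem,
\begin{equation}\label{eq:conn}
d(Q)+d(\overline Q)\ge d+1\qquad\text{for }\emptyset\ne Q\subsetneq[m].
\end{equation}
In case (a) this holds because $n^{d(Q)+d(\overline Q)-d}\ge\Phi^2/\mu>1$. In case (b) it holds because $d(Q)=\min\{|Q|,d\}$.

We use \eqref{eq:conn} to thin the $m$ coordinates at different rates without making any subsystem too rare. The argument is the usual one for Dilworth truncations of submodular functions. For $\rho\in(0,1]^m$ put $\Phi_Q(\rho)=n^{d(Q)}\prod_{i\in Q}\rho_i$.

\begin{lemma}\label{lem:thin}
Suppose $1\le\lambda\le q^m\Phi$, $\lambda^m<n$ and $\lambda\le N\le q^m\mu$. Then there is $\rho\in(0,pq]^m$ with $\Phi_{[m]}(\rho)=N$ and $\Phi_Q(\rho)\ge\lambda$ for all $Q\ne\emptyset$.
\end{lemma}

\begin{proof}
The set of $\rho\in(0,pq]^m$ satisfying all the inequalities $\Phi_Q(\rho)\ge\lambda$ is compact, and is convex in logarithmic coordinates. It contains $(pq,\dots,pq)$, where $\Phi_{[m]}=q^m\mu$. So it suffices to show that the minimum of $\Phi_{[m]}$ on this set is $\lambda$.

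At a minimizer, call $Q\neq\emptyset$ tight if $\Phi_Q=\lambda$. Every $i$ lies in a tight set, since otherwise $\rho_i$ could be decreased. Submodularity of $d(\cdot)$ gives $\Phi_{Q\cup Q'}\Phi_{Q\cap Q'}\le\Phi_Q\Phi_{Q'}$, so the union of two intersecting tight sets is tight. The maximal tight sets $Q_1,\dots,Q_k$ therefore partition $[m]$. If $k\ge2$, then $\sum_jd(Q_j)\ge d+1$ by \eqref{eq:conn}. Hence $\lambda^k=\prod_j\Phi_{Q_j}\ge n\Phi_{[m]}\ge n$, a contradiction. So $[m]$ is tight.
\end{proof}

We need two standard inequalities. Let $Z$ count the members of a set family that lie in a random subset with independently chosen elements. Let $\overline\Delta$ be the expected number of ordered intersecting pairs among them, equal pairs included. \emph{Janson's inequality}~\cite[Theorem 2.14]{JLR} gives $\Pr(Z\le\E Z/2)\le\exp(-(\E Z)^2/(8\overline\Delta))$. \emph{Bonami's inequality}~\cite[Theorem 9.21]{OD} gives $\|f\|_k\le(k-1)^{j/2}\|f\|_2$ for $k\ge2$ and every polynomial $f$ of degree at most $j$ in independent uniform signs.

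\begin{proof}[Proof of Lemma~\ref{lem:high}]
\emph{Step 1: a partite family of solutions.}
Choose $\bm z\in V\cap(0,1)^m$ with distinct entries, lying in none of the subspaces $\theta V\ne V$, where $\theta$ ranges over the coordinate permutations. Let $U_i$ be the set of integers within $cn$ of $z_in$. For small $c$ these are disjoint subsets of $[n]$, and $U_1\times\dots\times U_m$ meets $\theta L$ only if $\theta V=V$.

Let $H_0$ be the set of points of $U_1\times\dots\times U_m$ that lie in some $\theta L$. We view $H_0$ as an $m$-partite hypergraph. It has $\Theta(n^d)$ edges and lies in $O(1)$ translates of $V$. Distinct parallel spaces $\theta L$ are disjoint, so exactly $g$ orderings of each edge are solutions. Hence the monomials of $Y$ that meet every $U_i$ are exactly the products $\prod_i\xi_{x_i}$ with $\bm x\in H_0$, each with coefficient $1$.

\emph{Step 2: thinning and decoupling.}
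Put
\[
(\lambda,N)=\begin{cases}(\Phi^{6\gamma},\Phi^{6\gamma})&\text{if }|t|\ge\Phi^{-\gamma},\\ (\Phi^{3\gamma},\Phi^\gamma t^{-2})&\text{if }|t|<\Phi^{-\gamma},\end{cases}\qquad K=\Phi^\gamma N/\lambda.
\]
The hypotheses of Lemma~\ref{lem:thin} hold; let $\rho$ be the vector it provides. Declare each $u\in U_i$ \emph{free} independently with probability $\rho_i$. If $u$ is free, let $\xi_u$ be a fair bit. Otherwise let $\xi_u=1$ with probability $(p-\rho_i/2)/(1-\rho_i)$, which lies in $[0,1]$. This generates the correct law. Let $H\subseteq H_0$ consist of the edges all of whose vertices are free.

Condition on the free set and on all non-free variables, and apply the Cauchy--Schwarz inequality once to the free variables of each part. Every monomial that misses a part cancels. Averaging with Jensen's inequality gives
\begin{equation}\label{eq:dec}
|\E e^{itY}|^{2^m}\le\E\exp\Big(it\sum_{w\in U_m}\eta_wD_w\Big),\qquad D_w=\sum_{\bm x\in H,\ x_m=w}\ \prod_{i<m}\eta_{x_i}.
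\end{equation}
Here the $\eta_u$ are independent of each other and of $H$, and each is the difference of two independent fair bits. Let $H'\subseteq H$ consist of the edges on which $\eta$ has no zero.

\emph{Step 3: typical structure.}
Given boundedly many edges known to be in $H$, the expected number of edges of $H$ meeting one of them is $\lesssim\max_{Q\neq\emptyset}N/\Phi_Q(\rho)\le N/\lambda$. Janson's inequality thus shows that $|H|\ge|H'|\gtrsim N$, except with probability $e^{-c\lambda}$.

Fix a proper subspace $V'$ of $V$. Each translate $E$ of $V'$ contains at most $n^{d-1}$ edges of $H_0$. Choose $k$ edges one at a time, the first of which determines $E$. This gives
\[
\E\sum_E|H\cap E|^k\lesssim N(N/n+N/\lambda)^{k-1}\lesssim\lambda(N/\lambda)^k.
\]
As $k$ is arbitrary, outside an event of negligible probability every translate of $V'$ contains at most $K$ edges of $H$.

We apply this to the subspaces $V\cap\{x_i=0\}$, which shows that $H$ has maximum degree $O(K)$. We also apply it to
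\[
V_Q=(V\cap\R^Q)\oplus(V\cap\R^{\overline Q}),\qquad\emptyset\ne Q\subsetneq[m],
\]
where $\R^Q$ denotes the vectors supported on $Q$. These subspaces are proper, since $\dim V_Q=2d-d(Q)-d(\overline Q)<d$ by \eqref{eq:conn}.

\emph{Step 4: the case $|t|\ge\Phi^{-\gamma}$.}
Condition on a free set for which $|H|\gtrsim N$ and the maximum degree of $H$ is $O(K)$. The conditional expectation in \eqref{eq:dec} equals $\E\prod_w\cos^2(tD_w/2)$. There are $\gtrsim N/K$ non-isolated vertices $w\in U_m$, and each $D_w$ shares variables with $O(K^2)$ others. So we can select $\gtrsim N/K^3=\Phi^{3\gamma}$ of these $D_w$ that are mutually independent.

For a selected $w$, fix an edge $\bm x$ through $w$, and fix all variables other than $\eta_{x_1},\dots,\eta_{x_{m-1}}$. The alternating sum of $D_w$ over the assignments of these variables in $\{0,1\}^{m-1}$ is $\pm1$. Since $|t|\le\pi$, one of these assignments puts $tD_w$ at distance at least $2^{1-m}|t|$ from $2\pi\Z$. Hence $\E\cos^2(tD_w/2)\le1-ct^2$. The conditional expectation is therefore at most $\exp(-ct^2\Phi^{3\gamma})\le\exp(-c\Phi^\gamma)$.

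\emph{Step 5: the case $|t|<\Phi^{-\gamma}$.}
Condition on the free set and on all $|\eta_u|$, assuming the conclusions of Step 3. The nonzero $\eta_u$ are now independent uniform signs. Let $w$ range over the vertices of $U_m$ with $\eta_w\ne0$. It suffices to bound $\E\prod_w|\cos tD_w|$.

The moment $\E D_w^2$ is the degree of $w$ in $H'$, and $t^2K=\Phi^{-\gamma}$. Bonami's inequality gives $\sum_w\E(tD_w)^{2k}\lesssim t^2|H'|\Phi^{-\gamma(k-1)}$. The unconditional mean of $t^2|H'|$ is $O(\Phi^\gamma)$. So, up to an event of negligible probability, $|tD_w|\le1$ for all $w$.

The sum $S=\sum_wD_w^2$ has mean $|H'|$, and
\[
S-|H'|=\sum_{\emptyset\ne Q\subseteq[m-1]}\ \sum_{\bm a,\bm a'}n_Q(\bm a,\bm a')\prod_{i\in Q}\eta_{a_i}\eta_{a_i'}.
\]
Here $\bm a,\bm a'$ are $Q$-tuples that differ in every entry, and $n_Q(\bm a,\bm a')$ counts the $\overline Q$-tuples $\bm c$ with $(\bm a,\bm c),(\bm a',\bm c)\in H'$. Each monomial occurs at most $2^m$ times, so $\Var S\lesssim\sum n_Q(\bm a,\bm a')^2$.

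This last sum counts configurations of edges $(\bm a,\bm c)$, $(\bm a',\bm c)$, $(\bm a,\bm c')$, $(\bm a',\bm c')$. The vector $(\bm a'-\bm a,\bm0)$ is a difference of two edges, so it lies in one of $O(1)$ fixed translates of $V\cap\R^Q$. The same holds for $(\bm0,\bm c'-\bm c)$ and $V\cap\R^{\overline Q}$. Given $(\bm a,\bm c)$, the edge $(\bm a',\bm c')$ thus lies in one of $O(1)$ translates of $V_Q$, which leaves $O(K)$ choices. Hence
\[
\Var S\lesssim K|H'|\lesssim\Phi^{-2\gamma}|H'|^2.
\]
By Bonami's inequality, $S\ge|H'|/2$ outside an event of negligible probability. Outside all the exceptional events, $\prod_w|\cos tD_w|\le\exp(-t^2S/2)\le\exp(-c\Phi^\gamma)$.
\end{proof}

\subsection{Intermediate frequencies}

Assume now the hypotheses of Lemma~\ref{lem:mid}, and put $\nu=np$. Since $\Phi=\min\{\nu,\mu\}$, we have
\[
\Phi=\nu,\qquad\nu^{3/2}<\mu\le\nu^{4-\varepsilon},\qquad J=\mu/\nu=n^{d-1}p^{m-1}.
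\]
From $\mu\le\nu^d$ we get $d\ge2$. From $\nu^m=\mu n^{m-d}\ge n$ we see that a negligible quantity stays negligible when multiplied by a fixed power of $n$.

In this subsection an \emph{edge} is an orbit of proper solutions in $[n]^m$ under the $g$ symmetries, regarded as an $m$-set. Thus $Y$ counts the edges inside $[n]_p$. Let $\deg(S)$ be the number of edges containing $S$. By general position, $\deg(S)\lesssim n^{\max\{d-|S|,0\}}$. Fix $h_0\in\N$ such that for all $i\ne j$ there is an integer vector $\bm y\in V$ with $y_i=h_0$ and $y_j=0$.

\begin{lemma}\label{lem:deg}
Let $h$ be a multiple of $h_0$ with $h\to\infty$ and $h=o(n)$. There are $\gtrsim n$ elements $v\le n-h$ such that
\begin{equation}\label{eq:d1}
|\deg(v+h)-\deg(v)|\asymp hn^{d-2}
\end{equation}
and such that, if $d\ge3$, all but $O(1)$ elements $u$ satisfy
\begin{equation}\label{eq:d2}
|\deg(v+h,u)-\deg(v,u)|\lesssim hn^{d-3}.
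\end{equation}
\end{lemma}

\begin{proof}
Translation by $(h/h_0)\bm y$ is a bijection from the integer solutions with $x_i=v$ to those with $x_i=v+h$, and it preserves $x_j$. A solution that enters or leaves $[n]^m$ has an entry, other than the $i$th and $j$th, within $O(h)$ of $1$ or $n$. By general position there are $O(hn^{d-2})$ such solutions. If $d\ge3$, only $O(hn^{d-3})$ of them have $x_j=u$.

Next we remove the solutions that are not proper. For $k\ne l$, the form $x_k-x_l$ is nonzero on $V$. On the solutions with $x_i=v$, or with $(x_i,x_j)=(v,u)$, there are two possibilities. Either its vanishing lowers the dimension by one, or its value is a nonconstant affine function of the prescribed entries. Exclude $O(1)$ values of $v$, and for each remaining $v$ exclude $O(1)$ values of $u$, so that none of these functions vanishes for $v$ or $v+h$. The non-proper solutions then number $O(n^{d-2})$ and $O(n^{d-3})$, respectively. This proves \eqref{eq:d2} and the upper bound in \eqref{eq:d1} for all but $O(1)$ values of $v$.

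For the lower bound, count lattice points in the dilates of $V\cap[0,1]^m$. The number of edges in $[n]$ is $e(n)=C_0n^d+O(n^{d-1})$ with $C_0>0$; the shift by a particular solution and the non-proper solutions only affect the error term. For $0\le j<\lfloor n/h\rfloor$, let $s_j$ be the sum of the degrees over the interval $(n-(j+1)h,\,n-jh]$. Then
\[
s_0=e(n)-e(n-h)+O(h^2n^{d-2})=(d+o(1))C_0hn^{d-1}.
\]
On the other hand, $\sum_js_j=m\,e(n)-O(hn^{d-1})$, so some $s_j$ is at least $(m-o(1))C_0hn^{d-1}$. Since $m>d$, telescoping gives
\[
\sum_{v\le n-h}|\deg(v+h)-\deg(v)|\ge s_j-s_0\gtrsim hn^{d-1}.
\]
The excluded values of $v$ contribute $O(n^{d-1})$, and every other term is $O(hn^{d-2})$. So a positive proportion of the terms have order $hn^{d-2}$.
\end{proof}

Rosenthal's inequality~\cite[Theorem 2.12]{HH} states that, for fixed $k\geq2$, martingale differences $\delta_u$ satisfy
\[
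\E\Big|\sum_u\delta_u\Big|^k\lesssim\E\Big(\sum_u\E[\delta_u^2\mid\mathcal F_{u-1}]\Big)^{k/2}+\sum_u\E|\delta_u|^k.
\]
For a function $F$ of $\xi_1,\dots,\xi_n$, take $\delta_u=(\xi_u-p)\E[\partial_uF\mid\xi_1,\dots,\xi_{u-1}]$. Given $E\subseteq[n]$, apply the inequality to the terms with $u\notin E$, and the triangle inequality to the others. Since $\nu\ge1$, we obtain
\begin{equation}\label{eq:ros}
\|F-\E F\|_k\lesssim\sqrt\nu\,\max_{u\notin E}\|\partial_uF\|_k+\sum_{u\in E}\|\partial_uF\|_k .
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:mid}]
Let $h$ be a multiple of $h_0$ nearest to $n\nu^{-2\gamma}/(J|t|)$, and let $\ell=\lceil\nu^{6\gamma}/p\rceil$. The range of $t$ gives $h\lesssim n\nu^{-\gamma}$ and $hp\gtrsim\nu^{\varepsilon/2-3\gamma}$. So $\ell=o(h)$ and $h=o(n)$.

Choose $\ell$ disjoint pairs $\{v,v+h\}$ as in Lemma~\ref{lem:deg}, and let $U$ be their union. Sorting the edges according to whether they have no, one, or several elements in $U$, write
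\[
Y=F_0+\sum_{v\in U}\xi_vF_v+R.
\]
Here $F_0$ and the $F_v$ depend only on the variables outside $U$.

\emph{Step 1: the remainder is small.}
For a set $S$, let $D_S$ count the edges $e\supseteq S$ with $e\setminus S\subseteq[n]_p$. Expand $\E D_S^k$ one edge at a time. An edge with exactly $j\ge|S|$ previously seen elements contributes a factor $\lesssim n^{\max\{d-j,0\}}p^{m-j}\le1+\mu/\nu^j$. Thus
\begin{equation}\label{eq:DS}
\|D_S\|_k\lesssim1+\mu/\nu^{|S|}.
\end{equation}
Put $B=1+\mu/\nu^2$, so that $|t|B\lesssim\nu^{\gamma-\varepsilon/2}$. We expand $\E R^k$ in the same way, first choosing two elements of each edge in $U$. Each of them has either been seen before, or contributes a factor $O(\ell p)$. This gives $\|R\|_k\lesssim(\ell p)^2B$, and hence
\begin{equation}\label{eq:R}
\|tR\|_k\lesssim\nu^{13\gamma-\varepsilon/2}\le\nu^{-\gamma}.
\end{equation}

\emph{Step 2: the two coefficients of each pair differ.}
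Fix one of the pairs and put $F=F_{v+h}-F_v$. Only $O(\ell n^{d-2})$ edges through a given element of $U$ meet $U$ again. By \eqref{eq:d1}, $|\E F|\asymp p^{m-1}hn^{d-2}=Jh/n$. Therefore $|t\,\E F|\asymp\nu^{-2\gamma}$. We claim that
\begin{equation}\label{eq:F}
\|t(F-\E F)\|_k\lesssim\nu^{-3\gamma}.
\end{equation}

By \eqref{eq:DS}, $\|\partial_uF\|_k\lesssim B$ for all $u$. If $\mu\le\nu^{5/2}$, then \eqref{eq:ros} with $E=\emptyset$ bounds the left-hand side of \eqref{eq:F} by $O(|t|\sqrt\nu B)=O(\nu^{\gamma-1/4})$, which suffices.

If $\mu>\nu^{5/2}$, then $d\ge3$. Let $E$ be the set of exceptions to \eqref{eq:d2}. For $u\notin E$, estimate \eqref{eq:d2} gives
\[
|\E\partial_uF|\lesssim p^{m-2}(h+\ell)n^{d-3}\lesssim|\E F|/\nu.
\]
Applying \eqref{eq:ros} and \eqref{eq:DS} to $\partial_uF$ gives $\|\partial_uF-\E\partial_uF\|_k\lesssim\sqrt\nu(1+\mu/\nu^3)$. A second application of \eqref{eq:ros}, now to $F$, yields
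\[
\|F-\E F\|_k\lesssim|\E F|/\sqrt\nu+\nu+B.
\]
Since $|t|\nu\le\nu^{\gamma-1/4}$ in this case, \eqref{eq:F} follows again.

\emph{Step 3: conclusion.}
By \eqref{eq:F} and Markov's inequality, outside an event of negligible probability all $\ell$ pairs satisfy $|t(F_{v+h}-F_v)|\asymp\nu^{-2\gamma}$. Condition on values of the variables outside $U$ for which this holds. Then at least $\ell$ of the numbers $tF_v$ are at distance $\gtrsim\nu^{-2\gamma}$ from $2\pi\Z$.

We have $|q+pe^{ix}|\le\exp(-pq(1-\cos x))$. So every product $P$ of at most $km$ of the variables in $U$ satisfies
\[
\Big|\E\Big[P\exp\Big(it\sum_{v\in U}\xi_vF_v\Big)\Big]\Big|\le\exp\big(-cpq(\ell-km)\nu^{-4\gamma}\big)\le\exp(-c\nu^\gamma).
\]
Now write $e^{itR}=\sum_{j<k}(itR)^j/j!+O(|tR|^k)$. Each $R^j$ is a sum of $n^{O(k)}$ products $P$ as above, so the polynomial part contributes a negligible amount to $\E e^{itY}$. By \eqref{eq:R}, the error term contributes $O(\nu^{-\gamma k})$. As $k$ is arbitrary, the lemma follows.
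\end{proof}

\section{Concluding remarks}\label{sec:end}

The exceptional window in Theorem~\ref{thm:main}(ii) arises because the third central moment changes sign. By the proof of Lemma~\ref{lem:mom}, it is positive for $p\le1/3$ and negative for $q\le q_0$. For each $n$ it is a polynomial in $p$ of degree at most $3m$. In the window, it therefore keeps the order it has at $p=1/3$ as long as $p$ stays a fixed distance from its complex zeros. For such $p$ the argument of Case 1 still gives the lower bound. We have not determined the rate near these zeros.

The exponent $2$ in Theorem~\ref{thm:local}(a) is best possible, even for abundant matrices. The example is analogous to the disconnected graphs of~\cite{SS}. Take the system $x_1+x_2=x_3$, $x_4+x_5=x_6$ with $n^{-2/3}\ll p\ll n^{-3/5}$. Then $\Phi=n^2p^3$, $\mu=\Phi^2$ and $\tau\asymp\Phi^{3/2}$. Let $N$ be the number of sets $\{x,y,x+y\}\subseteq[n]_p$ with $x<y$, so that $\E N\lesssim\Phi$. The expected number of intersecting pairs of such sets is $O(n^3p^5+n^2p^4)=o(1)$. Hence, with probability $1-o(1)$, we have $Y_n=\binom N2$ and $N\le\Phi^{5/4}$. So $Y_n$ is concentrated on $o(\tau)$ integers and \eqref{eq:local} fails, although $\tilde Y_n\xrightarrow{d}\cN$.

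The local theorem also fails very close to $p=1$. Suppose that $d\ge2$, $nq\to\infty$ and $nq\le\log n$. Then $\Pr([n]_p=[n])\ge(1-o(1))/n$, while $\tau\asymp n^{d-1}\sqrt{nq}$ is much larger than $n$.

Two questions about \eqref{eq:local} remain open. The first is how far $n^{-\delta}$ can be lowered towards $(\log n)/n$. The second is whether the condition $\mu\le\Phi^{4-\varepsilon}$ can be removed for matrices in general position with $m-\rk A\ge4$.

\begin{thebibliography}{99}\small
\bibitem{Ba} A. D. Barbour, \emph{Asymptotic expansions based on smooth functions in the central limit theorem}, Probab. Theory Related Fields \textbf{72} (1986), 289--303.
\bibitem{BKR} A. D. Barbour, M. Karo\'nski and A. Ruci\'nski, \emph{A central limit theorem for decomposable random variables with applications to random graphs}, J. Combin. Theory Ser. B \textbf{47} (1989), 125--145.
\bibitem{BKL} Y. Barhoumi-Andr\'eani, C. Koch and H. Liu, \emph{Bivariate fluctuations for the number of arithmetic progressions in random sets}, Electron. J. Probab. \textbf{24} (2019), no. 145.
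\bibitem{Be} R. Berkowitz, \emph{A local limit theorem for cliques in $G(n,p)$}, arXiv:1811.03527.
\bibitem{BSS} R. Berkowitz, A. Sah and M. Sawhney, \emph{Number of arithmetic progressions in dense random subsets of $\Z/n\Z$}, Israel J. Math. \textbf{244} (2021), 589--620.
\bibitem{CHZ} A. Cohen Antonir, I. Hoshen and M. Zhukovskii, \emph{A local central limit theorem for clique counts in sparse random graphs}, arXiv:2608.16882.
\bibitem{CG} D. Conlon and W. T. Gowers, \emph{Combinatorial theorems in sparse random sets}, Ann. of Math. \textbf{184} (2016), 367--454.
\bibitem{ER} P. Eichelsbacher and B. Redno\ss, \emph{Kolmogorov bounds for decomposable random variables and subgraph counting by the Stein--Tikhomirov method}, arXiv:2107.03775.
\bibitem{FGR} P. Frankl, R. L. Graham and V. R\"odl, \emph{Quantitative theorems for regular systems of equations}, J. Combin. Theory Ser. A \textbf{47} (1988), 246--261.
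\bibitem{GK} J. Gilmer and S. Kopparty, \emph{A local central limit theorem for triangles in a random graph}, Random Structures Algorithms \textbf{48} (2016), 732--750.
\bibitem{HH} P. Hall and C. C. Heyde, \emph{Martingale Limit Theory and Its Application}, Academic Press, 1980.
\bibitem{JLR} S. Janson, T. \L uczak and A. Ruci\'nski, \emph{Random Graphs}, Wiley, 2000.
\bibitem{JR} S. Janson and A. Ruci\'nski, \emph{Upper tails for counting objects in randomly induced subhypergraphs and rooted random graphs}, arXiv:0905.0972.
\bibitem{OD} R. O'Donnell, \emph{Analysis of Boolean Functions}, Cambridge University Press, 2014.
\bibitem{PS} N. Privault and G. Serafin, \emph{Normal approximation for sums of weighted $U$-statistics -- application to Kolmogorov bounds in random subgraph counting}, Bernoulli \textbf{26} (2020), 587--615.
\bibitem{RR} Y. Rinott and V. Rotar, \emph{On Edgeworth expansions for dependency-neighborhoods chain structures and Stein's method}, Probab. Theory Related Fields \textbf{126} (2003), 528--570.
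\bibitem{Ro} A. R\"ollin, \emph{Kolmogorov bounds for the normal approximation of the number of triangles in the Erd\H{o}s--R\'enyi random graph}, arXiv:1704.00410.
\bibitem{Ross} N. Ross, \emph{Fundamentals of Stein's method}, Probab. Surv. \textbf{8} (2011), 210--293.
\bibitem{Roth} K. F. Roth, \emph{On certain sets of integers}, J. London Math. Soc. \textbf{28} (1953), 104--109.
\bibitem{Ru} A. Ruci\'nski, \emph{When are small subgraphs of a random graph normally distributed?}, Probab. Theory Related Fields \textbf{78} (1988), 1--10.
\bibitem{RSZ} J. Ru\'e, C. Spiegel and A. Zumalac\'arregui, \emph{Threshold functions and Poisson convergence for systems of equations in random sets}, Math. Z. \textbf{288} (2018), 333--360.
\bibitem{RW} J. Ru\'e and M. W\"otzel, \emph{Normal limiting distributions for systems of linear equations in random sets}, Linear Algebra Appl. \textbf{649} (2022), 122--151.
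\bibitem{SS} A. Sah and M. Sawhney, \emph{Local limit theorems for subgraph counts}, arXiv:2006.11369.
\bibitem{Sch} M. Schacht, \emph{Extremal results for random discrete structures}, Ann. of Math. \textbf{184} (2016), 333--365.
\bibitem{Sz} E. Szemer\'edi, \emph{On sets of integers containing no $k$ elements in arithmetic progression}, Acta Arith. \textbf{27} (1975), 199--245.
\end{thebibliography}

\end{document}
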